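# Fitting distances by lines, circles and cacti in the maximum norm: optimal approximation ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of placing $n$ objects in a one-dimensional space so that their distances match a given matrix with the smallest possible additive error. For the line, Håstad, Ivansson and Lagergren gave a 2-approximation and proved NP-hardness below $7/5$. We close this gap by showing that 2 is optimal. More generally, we determine the optimal ratio when the target is any fixed cactus graph with free edge lengths, a class that contains the circle and every tree. The ratio is 2 when the input is a metric. For arbitrary dissimilarities it is 3, unless the target is a path. The algorithms combine a bounded number of landmarks with 2-SAT, and the lower bounds rest on the recent hardness theorem for coloring 3-colorable graphs. We also obtain constant ratios for every fixed target graph.

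## 1 Introduction

### 1.1 Context and motivation

Many data sets consist of noisy distances between objects that lie along a one-dimensional structure. The structure is a line for markers on a chromosome, a circle for the phases of a periodic process, and a tree with few leaves for a process that branches a few times. In each case one wants positions whose distances reproduce the data.

We measure the quality of a fit by its largest error over all pairs. This is the natural loss when each measurement is correct up to a bounded, possibly adversarial, perturbation. Exact minimization is NP-hard already on the line [11]. We ask how closely the optimum can be approached in polynomial time.

### 1.2 Related works

**Fitting by a line.** Håstad, Ivansson and Lagergren [11] studied this problem in connection with radiation hybrid mapping. Their 2-approximation guesses an extreme object, keeps two candidate positions for every other object, and chooses between them with 2-SAT. They also proved that ratios below $7/5$ are NP-hard. These are still the bounds reported in the recent account [2].

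**Other targets.** Agarwala et al. [1] gave a 3-approximation for fitting by a tree metric, where the output tree may have arbitrarily many leaves. Constant ratios are also known for the rectilinear plane [4], for Robinson dissimilarities [7], and for bijections onto a prescribed subset of the line [9]. We know of no published guarantee for the additive error on a circle or on a branching tree of prescribed shape. Carpenter et al. [6] considered subdivisions of a fixed graph as targets, as we do, but for the multiplicative distortion of unweighted graphs.

**Approximate coloring.** It is NP-hard to distinguish 3-colorable graphs from graphs that are not 5-colorable [5]. In a 2026 preprint, Fei, Minzer and Wang [8] replaced 5 by an arbitrary constant. The same statement follows from the preprint [12]. Hardt et al. [10] had earlier derived the hardness of matrix completion from coloring, using that a bounded low-dimensional solution splits into few classes. Our reductions use the same principle.

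### 1.3 Contributions

We prove three results.

1. On the line, every ratio below 2 is NP-hard, even for metrics with distances 1 and 2. The algorithm of [11] is therefore optimal.
2. For every fixed cactus, we give a $(2+\delta)$-approximation for metrics and a $(3+\delta)$-approximation for arbitrary dissimilarities. For every fixed graph, the same procedure achieves $5/2+\delta$ and $5+\delta$. On the circle, ratio exactly 3 is attained.
3. For every fixed graph other than a path, every ratio below 3 is NP-hard on dissimilarities. The bound 2 on metrics holds for all graphs. Both ratios are thus determined for all cacti.

Our algorithms guess the positions of a bounded number of objects, called landmarks. This confines each remaining object to a set of diameter at most twice the optimal error. In a cactus, such a set is covered by two balls of half that diameter, and the choice between their centers is a 2-SAT problem.

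Ratio 2 needs a further idea, because near a branch point no two positions approximate all the possibilities well enough. There we stop trying to locate the object. We put it on top of a landmark, possibly the wrong one, and let the triangle inequality of the *input* control the error.

The two-candidate 2-SAT step is due to [11], and guessing reference objects is standard in this area [1, 4, 11]. The reductions are short. Their depth comes from the theorem of [8], which we use as a black box.

### 1.4 Organization of the paper

Section 2 defines the problem and states the main theorem. Section 3 presents the algorithms and Section 4 the lower bounds. Section 5 discusses their scope. The proofs are in the appendix.

**Notation.** Throughout, $X$ is a set of $n$ objects and $H$ is a fixed connected graph with $m\ge1$ edges. Loops and parallel edges are allowed. A *cactus* is a connected graph in which each edge lies on at most one cycle. Its *blocks* are its cycles and its bridges.

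## 2 Fitting models

A *dissimilarity* is a symmetric nonnegative matrix $D$ indexed by $X$, with zero diagonal. It is a *metric* if it satisfies the triangle inequality. Inputs are rational, and we scale them to be integral.

A *host* of shape $H$ is obtained by replacing each edge of $H$ with a segment of nonnegative length. Length zero amounts to contracting the edge. We write $d$ for the shortest-path distance. A *fit* consists of a host $Y$ and a map $\varphi:X\to Y$, not necessarily injective. Its error is
$$
\operatorname{err}(\varphi)=\max_{u,v\in X}\big|d(\varphi(u),\varphi(v))-D(u,v)\big| .
$$
Let $\mathrm{OPT}$ be the least error of a fit of shape $H$. The edge lengths are part of the solution. A single edge gives the problem of [11], and a single loop gives the circle of unknown circumference.

The *threshold* of a class of inputs is the infimum of the ratios $\rho$ for which a polynomial-time algorithm always returns a fit of error at most $\rho\,\mathrm{OPT}$.

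**Theorem 1.** *Assume $\mathrm P\ne\mathrm{NP}$. The thresholds are as follows.*

| Shape $H$ | Metrics | Dissimilarities |
|---|---|---|
| path | $2$ | $2$ |
| any other cactus | $2$ | $3$ |
| any other graph | in $[2,5/2]$ | in $[3,5]$ |

The upper bound for dissimilarities on a path is that of [11]. All the other bounds are Theorems 5, 7 and 9 below.

## 3 Computational methods for fitting

### 3.1 A generic polynomial algorithm

Fix a small rational $\varepsilon>0$ with $(m+2)\varepsilon\le1/2$. A *frame* consists of a host $Y$ of shape $H$, a set $L\subset X$ of *landmarks*, and a position $p_w\in Y$ for each $w\in L$. The landmarks are of two kinds: *hubs* and *markers*. Markers come in pairs, whose two members may coincide. Each pair delimits a segment of an edge, called a *stretch*.

The *sites* of the frame are the positions of the hubs, together with the points of each stretch whose distance to its first marker is a multiple of $\varepsilon$. The *window* of an object $z$ is
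$$
W_z=\{P\text{ a site}:\ |d(P,p_w)-D(z,w)|\le1\ \text{ for all }w\in L\}.
$$

The procedure runs over a geometric sequence of scales $\eta$. For each one, it divides $D$ by $\eta$ and does the following.

1. Enumerate the frames provided by Proposition 3.
2. In each frame, compute the windows and derive from each $W_z$ a list $C_z$ of at most two points of $Y$. Discard the frame if the rule for the lists does not apply.
3. Use 2-SAT to choose one point in each list so that the error is at most $\rho$, if this is possible.
4. Keeping the combinatorial structure of this fit, optimize its lengths by linear programming.

It returns the best fit found, in the original units. The rule in Step 2 and the value of $\rho$ are given in Sections 3.2 and 3.3. The analysis needs a single frame with the following properties.

**Assumption 2.**

- (i) There is a map $\varphi$ from $X$ to the sites, of error at most 1, with $\varphi(w)=p_w$ for all $w\in L$. Every stretch is a shortest path.
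- (ii) Suppose that two sites $P,P'$ satisfy $|d(P,p_w)-d(P',p_w)|\le2$ for all $w\in L$. Then $d(P,P')\le2$. If neither is the position of a hub, they lie on the same stretch.
- (iii) If $H$ is a cactus, then $d(p_w,\cdot)$ is affine on every stretch, for every hub $w$.

Point (i) gives $\varphi(z)\in W_z$. Any two points of a window satisfy the hypothesis of (ii), so windows have diameter at most 2. Point (iii) is used only for metrics.

**Proposition 3.** *For fixed $H$ and $\varepsilon$, one can list in polynomial time $n^{O(m/\varepsilon)}$ frames, each with $O(m/\varepsilon)$ landmarks, with the following property. If $\mathrm{OPT}\le1-(m+2)\varepsilon$, then one of them satisfies Assumption 2.*

The number of frames does not depend on the magnitude of the entries of $D$.

**Theorem 4.** *Let $\rho\le5$, and consider a polynomial-time rule for the lists. Suppose that, in every frame satisfying Assumption 2, some choice from the lists has error at most $\rho$. Then for every fixed $\delta>0$, the procedure with a suitable $\varepsilon=\Theta(\delta/m)$ runs in polynomial time and returns a fit of error at most $(\rho+\delta)\,\mathrm{OPT}$.*

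### 3.2 Fitting dissimilarities

If $H$ is a cactus, let $C_z$ consist of the centers of two balls of radius 1 that cover $W_z$. Such balls exist by Lemma 13. For other graphs, let $C_z$ be any one point of $W_z$.

**Theorem 5.** *For every fixed $H$ and $\delta>0$, dissimilarities admit a polynomial-time $(5+\delta)$-approximation. If $H$ is a cactus, they admit a $(3+\delta)$-approximation.*

On the circle one landmark is enough, and the term $\delta$ disappears.

**Proposition 6.** *Fitting a dissimilarity by a circle admits a polynomial-time 3-approximation.*

### 3.3 Fitting metrics

For metrics we distinguish two types of objects.

- If $W_z$ contains the position $p_w$ of some hub, we pick one such hub, set $C_z=\{p_w\}$, and say that $z$ is *attached* to $w$.
- Otherwise $z$ is *free*, and $W_z$ lies on one stretch. Let $J_z$ be the smallest subsegment of this stretch that contains $W_z$. We let $C_z$ consist of the points at one quarter and three quarters of $J_z$.

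**Theorem 7.** *For every fixed $H$ and $\delta>0$, metrics admit a polynomial-time $(5/2+\delta)$-approximation. If $H$ is a cactus, they admit a $(2+\delta)$-approximation.*

An attached object may end up at distance 2 from its optimal position. The proof does not use this displacement. It uses instead that the row of $D$ of this object is within 1 of the row of its hub.

## 4 Computational lower bounds

We use the following result.

**Theorem 8** (Fei, Minzer and Wang [8, Corollary 1.7]). *For every integer $k\ge3$, it is NP-hard to distinguish graphs that are 3-colorable from graphs that are not $k$-colorable.*

For a simple graph $G$ on $X$ and $a\in\{2,3\}$, define the dissimilarity
$$
D_{G,a}(u,v)=\begin{cases}a&\text{if }uv\text{ is an edge of }G,\\ 1&\text{if }u\ne v\text{ and }uv\text{ is not an edge.}\end{cases}
$$
Note that $D_{G,2}$ is a metric.

**Theorem 9.** *Fix $H$ and a rational $\delta\in(0,1)$.*

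1. *On the metrics $D_{G,2}$, it is NP-hard to distinguish $\mathrm{OPT}\le1$ from $\mathrm{OPT}>2-\delta$.*
2. *If $H$ is not a path, then on the dissimilarities $D_{G,3}$ it is NP-hard to distinguish $\mathrm{OPT}\le1$ from $\mathrm{OPT}>3-\delta$.*

The entry 1 is within 1 of every distance in $[0,2]$, so it conceals whether two objects have the same color. A line can accommodate three colors within diameter 2 only at mutual distance 1. Every other shape accommodates them at mutual distance 2. This is why the two thresholds differ.

## 5 Discussion

### 5.1 Dependence on the coloring theorem

The algorithms do not depend on any recent result, but Theorem 9 relies on a preprint. The published theorem of [5] already improves the bound $7/5$.

**Proposition 10.** *On the line, every ratio below $3/2$ is NP-hard for metrics. This statement does not use Theorem 8.*

### 5.2 Beyond cacti

Cacti enter the proofs in two places. For dissimilarities, a window must be covered by two unit balls. This fails for the four vertices of $K_4$ with edges of length 2. For metrics, the local maxima of the distance from a hub must avoid the stretches. On a cycle, it suffices to make the set of hub neighborhoods symmetric under the antipodal map. In a general graph, the corresponding closure need not have bounded size. We do not determine the thresholds outside cacti.

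## 6 Conclusion

We determined the optimal ratio for fitting distances in the maximum norm by a line, a circle, and every other fixed cactus. The triangle inequality makes no difference on the line, but it lowers the ratio from 3 to 2 on every other cactus. Two questions remain: the exact values in the last row of Theorem 1, and whether the ratios 2 and 3 can be attained on all cacti without the term $\delta$.

## A Basic properties of hosts

Put $N=n+m+1$.

**Lemma 11.** *For integral $D$, the optimum is attained, and it is either $0$ or at least $1/N!$. From any fit one can compute in polynomial time a fit that is no worse, and whose error is either $0$ or at least $1/N!$.*

*Proof.* Given a fit, subdivide $H$ at the $n$ objects, using edges of length zero for coincidences. Designate a shortest path for each pair. Take as variables the $n+m$ nonnegative edge lengths and a number $t\ge0$. Minimize $t$ under the following constraints, for every pair $u,v$:

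- the designated path has length at most $D(u,v)+t$;
- every simple path from $u$ to $v$ has length at least $D(u,v)-t$.

For fixed $H$, each pair has a bounded number of simple paths. The given fit is feasible with $t$ equal to its error, and every feasible point is a fit of error at most $t$.

The coefficients lie in $\{0,\pm1\}$ and the right-hand sides are integers. By Cramer's rule, the optimal $t$ is either $0$ or at least $1/N!$. There are finitely many such programs, and $\mathrm{OPT}$ is the least of their values. This proves the first claim.

For the second, solve the program. If the resulting fit has error in $(0,1/N!)$, solve once more the program associated with that fit. Its value is below $1/N!$, hence zero. ∎

Step 4 of the procedure is the computation of Lemma 11, applied to the original integral matrix.

**Lemma 12.** *There is a fit of error at most $\mathrm{OPT}+(m+2)\varepsilon$ in which all edge lengths, and all positions of objects along edges, are multiples of $\varepsilon$.*

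*Proof.* In an optimal fit, parametrize each edge by $[0,\lambda]$. Round $\lambda$ and the positions on the edge down to multiples of $\varepsilon$. A simple path between two objects consists of at most $m+2$ subsegments of edges, and the length of each changes by less than $\varepsilon$. ∎

In a cactus, each point $P$ has a *gate* $g(P)$ in a given block $\Gamma$. It is $P$ itself if $P\in\Gamma$. Otherwise it is the vertex through which all paths from $P$ enter $\Gamma$. The next lemma combines two classical facts, the Helly property of subtrees and the piercing of pairwise intersecting arcs.

**Lemma 13.** *In a cactus host, every finite set $W$ of diameter at most 2 is covered by two balls of radius 1. Their centers can be computed in polynomial time.*

*Proof.* The unit balls centered at the points of $W$ are connected and intersect pairwise. Each of them meets a subtree of the tree of blocks and cut vertices, and these subtrees intersect pairwise. By the Helly property, some block $\Gamma$ meets all the balls.

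The trace on $\Gamma$ of the ball around $Q$ is the ball of $\Gamma$ with center $g(Q)$ and radius $r_Q=1-d(Q,g(Q))\ge0$. These traces intersect pairwise. This is clear if $g(Q)=g(Q')$. Otherwise
$$
d(g(Q),g(Q'))=d(Q,Q')-d(Q,g(Q))-d(Q',g(Q'))\le r_Q+r_{Q'} .
$$

If $\Gamma$ is a bridge, the traces are intervals and have a common point. If $\Gamma$ is a cycle, they are arcs. If all of them equal $\Gamma$, any point will do. Otherwise take a shortest one. Every other arc meets it and cannot lie in its interior, so contains one of its two endpoints.

We obtain at most two points that together meet all the unit balls, and these are the required centers. To compute them, try each block. ∎

**Lemma 14.** *In a host of shape $H$, a set of diameter at most $R$ can be split into at most $2(m+1)(R/\gamma+1)$ classes, each with pairwise distances less than $\gamma$.*

*Proof.* Subdivide the host at a point $o$ of the set, and let $f=d(o,\cdot)$. Each of the at most $m+1$ edges splits into at most two segments on which $f$ is affine with slope $\pm1$. Classify the points by their segment and by $\lfloor f/\gamma\rfloor$. ∎

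## B Proofs of Section 3

### B.1 Proof of Proposition 3

Let $(Y,\varphi)$ be the fit of Lemma 12, whose error is at most 1. We build a frame from it, verify Assumption 2, and then show how to find a copy of this frame.

**Construction.** Call *base points* the vertices of $H$ and the two trisection points of each edge. If $H$ is a cactus, add on each cycle the antipodes of the base points of that cycle. Distinct cycles share only vertices, so the base points of every cycle now form an antipodally symmetric set.

The base points cut the edges into at most $6m$ *pieces*. A piece of length $\ell$ occupies at most a third of its edge. Consequently:

$(\ast)$ Every walk between the two ends of the piece that avoids its interior has length at least $2\ell$.

In particular, each piece is a shortest path.

The *core* of a piece is the set of its points at distance more than 2 from both ends. For each occupied position outside the cores, choose one object at that position as a hub. In each core that contains objects, choose the first and the last as a pair of markers. Put $p_w=\varphi(w)$.

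Positions are multiples of $\varepsilon$, so there are at most $6m(4/\varepsilon+4)$ landmarks. Every object sits at a site, and Point (i) holds.

**Point (ii).** Let $P,P'$ satisfy its hypothesis. If $P=p_w$ for a hub $w$, this landmark gives $d(P,P')\le2$, and likewise for $P'$. If both lie on the same stretch, its first marker gives the same bound. It remains to rule out that they lie on different stretches.

Suppose that they do. Let $A,B$ be the ends of the stretch of $P$, and let $E_0,E_1$ be the ends of its piece, in the order $E_0,A,P,B,E_1$. Let $\ell>4$ be the length of the piece. The point $P'$ lies outside this piece. Fix shortest paths from $P'$ to $A$ and to $B$.

If the path to $B$ enters the piece through $E_0$, it passes through $P$, and
$$
d(P',B)-d(P,B)\ge d(E_0,P)>2 .
$$
This contradicts the hypothesis. The same holds if the path to $A$ enters through $E_1$.

Otherwise, the two paths reach $E_0$ and $E_1$ without meeting the interior of the piece. By $(\ast)$,
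$$
d(P',A)+d(P',B)\ge2\ell,\qquad\text{whereas}\qquad d(P,A)+d(P,B)\le\ell .
$$
One of the two markers therefore gives a difference of at least $\ell/2>2$, again a contradiction.

**Point (iii).** Let $H$ be a cactus and $w$ a hub. Consider a core in a block $\Gamma$, and let $g$ be the gate of $p_w$ in $\Gamma$. On $\Gamma$ we have
$$
d(p_w,\cdot)=d(p_w,g)+d(g,\cdot).
$$
The gate is $p_w$ or a vertex, so it lies in no core. If $\Gamma$ is a bridge, the function is affine on each side of $g$, hence on the core.

If $\Gamma$ is a cycle, the function is affine on each of the two arcs between $g$ and its antipode. The point $g$ is within distance 2 of a base point of $\Gamma$. By symmetry of the base points, so is its antipode. Neither lies in the core, and the function is affine there.

**Enumeration.** We try all choices of the following data.

- The landmarks and their roles. There are $n^{O(m/\varepsilon)}$ choices.
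- The distances $d(p_w,p_{w'})$. Each is a multiple of $\varepsilon$ within 1 of $D(w,w')$.
- A subdivision of $H$ at the landmarks, in which each nontrivial stretch is a single edge, and a designated path for each pair of landmarks.

The number of choices in the last two items is bounded in terms of $H$ and $\varepsilon$.

For each choice, we look for nonnegative edge lengths such that every designated path has the guessed length, no simple path between two landmarks is shorter than their guessed distance, and each stretch has length equal to the guessed distance of its markers. This is a linear program of bounded size. If it is feasible, we list the frame given by one solution.

For the correct choice, $Y$ shows that the program is feasible. The solution $Y'$ that we obtain may differ from $Y$. However, the distances between landmarks and the lengths of the stretches are the same in both.

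In both hosts, the stretches are shortest paths, and a path can leave a stretch only through its ends. All distances between points of stretches and positions of hubs are therefore determined by the distances between landmarks, and agree in $Y$ and $Y'$. Assumption 2 involves only such distances, so it holds in $Y'$. ∎

### B.2 Proof of Theorem 4

Let $M$ be the largest entry of the integral input. The case $M=0$ is trivial, and a constant map shows that $\mathrm{OPT}\le M$. Use the scales
$$
\eta_j=\frac{(1+\varepsilon)^j}{10\,N!},\qquad j\ge0,
$$
up to the first one that exceeds $2M$. There are polynomially many.

Each window can be listed in polynomial time, because the first marker of a stretch leaves at most $2/\varepsilon+1$ possible sites on it. In Step 3, introduce one Boolean variable per object. Each pair of choices with error greater than $\rho$ is excluded by a clause with two literals. The resulting formula is solved in linear time [3].

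Let $\eta$ be the first scale with $\mathrm{OPT}\le(1-(m+2)\varepsilon)\eta$. By Proposition 3 and the hypothesis, the procedure finds at this scale a fit of error at most $\rho\eta$ in the original units.

If $\mathrm{OPT}=0$, then $\eta=\eta_0$ and $\rho\eta<1/N!$. Step 4 then returns a fit of error zero.

If $\mathrm{OPT}>0$, then $\mathrm{OPT}\ge1/N!$ by Lemma 11, so $\eta\neq\eta_0$. The minimality of $\eta$ gives
$$
\rho\eta\le\rho\,\frac{1+\varepsilon}{1-(m+2)\varepsilon}\,\mathrm{OPT}.
$$
This is at most $(\rho+\delta)\,\mathrm{OPT}$ for a suitable $\varepsilon=\Theta(\delta/m)$. ∎

### B.3 Proof of Theorem 5

Consider a frame satisfying Assumption 2. Each $W_z$ contains $\varphi(z)$ and has diameter at most 2.

In a cactus, Lemma 13 provides a point of $C_z$ within distance 1 of $\varphi(z)$. Choosing these points gives error at most $1+1+1=3$. In a general graph, the point of $C_z$ is within distance 2 of $\varphi(z)$, and the error is at most $1+2+2=5$. Theorem 4 concludes. ∎

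### B.4 Proof of Proposition 6

Let $M$ be the largest entry of $D$. If $M\le3\,\mathrm{OPT}$, the constant map suffices, and we include it among the candidates. Assume from now on that $M>3\,\mathrm{OPT}$. The circumference $\Lambda^*$ of an optimal fit then satisfies
$$
\Lambda^*\ge2(M-\mathrm{OPT})>4M/3 .
$$

Fix an object $o$ and rotate the optimal fit so that $o$ is at $0$. Every object $z$ is then within $\mathrm{OPT}$ of $\sigma_zD(o,z)$ for some sign $\sigma_z$. These positions have error at most $3\,\mathrm{OPT}$ on the circle of circumference $\Lambda^*$.

Keep these signs fixed and let the circumference $\Lambda\ge4M/3$ vary. For a pair $u,v$, put
$$
\Delta=|\sigma_uD(o,u)-\sigma_vD(o,v)|\le2M\le3\Lambda/2 .
$$
Their distance on the circle is $\min(\Delta,|\Lambda-\Delta|)$. It does not depend on $\Lambda$ once $\Lambda\ge4M$.

On $[4M/3,4M]$, the error is thus a continuous piecewise affine function of $\Lambda$, with minimum at most $3\,\mathrm{OPT}$. Its pieces are among the functions
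$$
\pm(\Delta-D(u,v)),\qquad \pm(\Lambda-\Delta-D(u,v)),\qquad \pm(\Delta-\Lambda-D(u,v)),
$$
where $\Delta$ is $|D(o,u)-D(o,v)|$ or $D(o,u)+D(o,v)$. This family has $O(n^2)$ members and does not depend on the signs. The minimum is attained at an endpoint of the interval or where two distinct members cross.

We try these $O(n^4)$ circumferences. For each one, the error takes one of $O(n^2)$ possible values, and 2-SAT finds signs that achieve the smallest feasible value. ∎

### B.5 Proof of Theorem 7

Consider a frame satisfying Assumption 2. Define $\psi(z)\in C_z$ as follows. If $z$ is attached, $\psi(z)$ is the only point of $C_z$. If $z$ is free, $\psi(z)$ is a point of $C_z$ closest to $\varphi(z)$. The segment $J_z$ contains $\varphi(z)$ and has length at most 2, so
$$
d(\psi(z),\varphi(z))\le\tfrac12\qquad\text{for every free }z. \tag{1}
$$

Put $\kappa=1$ if $H$ is a cactus and $\kappa=3/2$ otherwise. We claim that
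$$
|d(p_w,\psi(v))-D(w,v)|\le\kappa\qquad\text{for every hub }w\text{ and every object }v. \tag{2}
$$

If $v$ is attached, then $\psi(v)\in W_v$, and (2) holds with bound 1 by the definition of the window. If $v$ is free, (1) and Point (i) give the bound $3/2$. If moreover $H$ is a cactus, then $d(p_w,\cdot)$ is affine on $J_v$ by Point (iii). It is within 1 of $D(w,v)$ at both ends of $J_v$, since these belong to $W_v$. It is therefore within 1 of $D(w,v)$ on all of $J_v$. This proves (2).

Now let $u,v$ be two objects. If both are free, (1) bounds their error by $1+\frac12+\frac12=2$.

Otherwise, say that $u$ is attached to $w$. Since $p_w\in W_u$, the constraint of the landmark $w$ gives $D(u,w)\le1$. The triangle inequality for $D$ yields $|D(u,v)-D(w,v)|\le1$. Together with (2),
$$
|d(\psi(u),\psi(v))-D(u,v)|\le|d(p_w,\psi(v))-D(w,v)|+|D(w,v)-D(u,v)|\le\kappa+1 .
$$

Hence $\psi$ has error at most 2 on a cactus and at most $5/2$ in general. Theorem 4 concludes. ∎

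## C Proofs of Sections 4 and 5

### C.1 Proof of Theorem 9

Fix an integer $k\ge2(m+1)(6/\delta+1)$. Let $a=2$ in the first statement and $a=3$ in the second. By Theorem 8, it suffices to prove the following two implications.

**If $G$ is 3-colorable, then $\mathrm{OPT}\le1$.** We find three points of a host whose mutual distances lie in $[a-1,2]$.

- For $a=2$, give every edge length 4, and take the points at positions $0,1,2$ on one edge.
- For $a=3$, suppose first that $H$ has a vertex of degree at least 3, with loops counted twice. Give every edge length 4, and take the points at distance 1 from this vertex in three different directions.
- For $a=3$, if there is no such vertex, then $H$ is a cycle. Give it total length 6 and take three equally spaced points.

Send each color class to one of the three points. Adjacent vertices are at a distance in $[a-1,2]$, which is within 1 of $a$. All other pairs are at a distance in $[0,2]$, which is within 1 of 1.

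**If $\mathrm{OPT}\le a-\delta$, then $G$ is $k$-colorable.** In an optimal fit, all distances between objects are at most $2a\le6$, and adjacent vertices are at distance at least $\delta$. Lemma 14 with $R=6$ and $\gamma=\delta$ splits the vertices into at most $k$ independent sets. ∎

### C.2 Proof of Proposition 10

Let $G'$ be the disjoint union of two copies of $G$, and take the metric $D_{G',2}$. If $G$ is 3-colorable, then $\mathrm{OPT}\le1$ as above.

Conversely, consider a fit on the line with error $t<3/2$. Let $[a_1,b_1]$ and $[a_2,b_2]$ be the smallest intervals containing the two copies. Pairs from different copies are at distance at most $1+t$, so
$$
(b_1-a_1)+(b_2-a_2)=(b_1-a_2)+(b_2-a_1)\le2(1+t).
$$
One copy therefore lies in an interval of length at most $1+t<5(2-t)$. Cover this interval by five half-open intervals of length $2-t$. Adjacent vertices are at distance at least $2-t$, so this is a proper 5-coloring of $G$.

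An approximation with ratio below $3/2$ would thus distinguish 3-colorable graphs from graphs that are not 5-colorable, which is NP-hard [5]. ∎
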